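\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LADGA}{\mathcal{L}_{\mathrm{ADGA}}}
\newcommand{\LMSO}{\mathcal{L}_{\mathrm{MSO}}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\dQu}{\overline{\mathsf{Q}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\edge}{\xrightarrow{\gamma}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\sel}{\mathbin{\triangleright}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Distributed Graph Automata without Singleton Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

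\begin{abstract}
We give a short proof of Reiter's theorem that alternating distributed
graph automata and monadic second-order logic describe the same
languages of finite labeled graphs, with computable translations both
ways.

The proof simulates a node quantifier by two unrestricted set
quantifiers: one player nominates some nodes, and the opponent selects
among them. Nobody has to check that a single node remains. A prenex
sentence then turns directly into an automaton whose nodes choose two
bits per quantifier and look at their neighbors once. No closure
properties or normal forms of automata are needed.
\end{abstract}

\section{Introduction}
Every translation from logic to distributed automata runs into the same
question: \emph{how can anonymous nodes, each making its own choice,
simulate a quantifier that ranges over single nodes?} The usual answer
is to let them choose a set and then test whether it is a singleton. We
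show that the test can be left out, provided that the opposing player
is allowed to shrink the set. This leads to a proof of the equivalence
of automata and logic with one explicit construction in each direction.

\subsection{Background and Related Work}
By the theorem of B\"uchi, Elgot and Trakhtenbrot
\cite{Buc60,Elg61,Tra61}, finite automata and monadic second-order
(MSO) logic have the same expressive power on words. Reiter
\cite{Rei14} obtained a counterpart for arbitrary finite graphs (see
also \cite{Rei15,Rei17}). His \emph{alternating distributed graph
automata} (ADGAs) place a finite-state machine on each node, run for a
bounded number of rounds, and alternate in the sense of \cite{CKS81}.

Most of the work in \cite{Rei14} serves the direction from logic to
automata. Three normal forms and a determinacy lemma are used to prove
closure under complement, union, intersection and projection. An
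induction on formulas then applies these operations to automata for the
atomic formulas and to an automaton that recognizes singletons. As
Reiter notes, Engelfriet's characterization of MSO-definability
\cite{Eng91} can replace the induction, but the closure properties are
still required.

A second route, indicated in \cite{Rei16}, passes through modal logic
with set quantifiers and a global modality. Kuusisto \cite{Kuu08,Kuu15}
proved this logic equivalent to MSO-logic by relativizing set
quantifiers to a formula that defines singletons. That formula has a set
quantifier of its own. One then restores prenex form in the modal logic,
following ten Cate \cite{Cat06}, and converts the result into an
automaton.

Most recently, Montealegre, R\'ios-Wilson, Suomela and Theyssier
\cite{MRST26} captured MSO-logic on connected undirected graphs with a
more restricted model. There, all choices precede a single round of
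communication, and acceptance must be unanimous. Their proof builds on a
three-round protocol for the singleton property and on Boolean closure.

All of these translations of formulas thus verify that a set is a
singleton. An example shows how to avoid this.

\begin{example}[Self-Loops]
Consider the sentence $\exists x\,(x\to x)$. Suppose that the
existential player nominates a set of nodes, and that we only check
whether some edge leads from this set to itself. On the two-node cycle
$u\rightleftarrows v$, she wrongly wins by nominating $\{u,v\}$. Now let
the universal player shrink her set to a nonempty subset before the
check. He answers $\{u,v\}$ with $\{u\}$ and wins. If the graph does
have a loop at some node $w$, she nominates $\{w\}$, which he cannot
shrink. The game is now correct, although the size of the set is never
examined.
\end{example}

Lemma~\ref{lem:selection} turns this observation into an identity
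between quantifiers in which every move is legal. That identity, and the
construction based on it, are our contribution. Letting the opponent
narrow down a choice is an old idea, familiar from cut-and-choose
protocols and Banach--Mazur games, but we know of no earlier use of it
for this theorem.

The other ingredients are borrowed. Reading atomic formulas as
statements about sets is classical (see \cite{Tho97}), and our reading
of the edge relation matches Engelfriet's elementary languages
\cite{Eng91}. Postponing communication until all choices have been made
is the format of \cite{MRST26}. The translation from automata to logic
is a condensed form of the one in \cite{Rei14}.

\subsection{Structure of this Paper}
Section~\ref{sec:graphs} fixes notation. Section~\ref{sec:adga} recalls
ADGAs and writes their acceptance condition as a string of quantifiers.
The theorem is proved in Section~\ref{sec:mso}; a reader who knows the
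model will find everything new in Lemmas~\ref{lem:selection}
and~\ref{lem:mso-to-adga}. The only outside fact that we use is the
textbook prenex form of predicate logic.

\section{Preliminaries on Graphs}\label{sec:graphs}
Throughout, $\Sigma$ and $\Gamma$ are arbitrary nonempty finite
alphabets.

\begin{definition}[Labeled Graph]
A \emph{labeled graph} $G_\lambda$ consists of a nonempty finite set $V$
of nodes, a relation ${\edge}\subseteq V\times V$ for each
$\gamma\in\Gamma$, and a labeling $\lambda\colon V\to\Sigma$. Sets of
labeled graphs are called \emph{graph languages}.
\end{definition}

Graphs may have loops and need not be connected or undirected. For a
function $\kappa$ on $V$, the \emph{view} of a node $v$ lists the values
taken on its incoming neighbors:
\[
  N_\kappa(v)=\bigl\langle\{\kappa(u)\mid u\edge v\}\bigr\rangle_{\gamma\in\Gamma}.
\]

\section{Alternating Distributed Graph Automata}\label{sec:adga}
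We work with the model of \cite{Rei14} in full generality. In
particular, nodes may terminate at different times, and a node may have
no transition available.

\subsection{Formal Definitions}

\begin{definition}[ADGA]\label{def:adga}
An \emph{ADGA} $\A$ over $\langle\Sigma,\Gamma\rangle$ has
\begin{itemize}
\item a finite set $Q$ of states, partitioned into \emph{existential},
  \emph{universal} and \emph{permanent} ones, the last forming a
  nonempty set $Q_{\mathrm P}$,
\item an initialization function $\sigma\colon\Sigma\to Q$,
\item a transition function $\delta\colon Q\times(2^Q)^\Gamma\to 2^Q$,
  with $\delta(q,S)=\{q\}$ whenever $q\in Q_{\mathrm P}$,
\item a family $\F\subseteq 2^{Q_{\mathrm P}}$ of accepting sets.
\end{itemize}
Each nonpermanent state has a \emph{level} in $\mathbb N$, which is $0$
exactly if no transition enters the state. A transition from level $i$
leads to level $i+1$ or to a permanent state. Each $\sigma(a)$ is
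permanent or has level $0$. The states of one level are all existential
or all universal.
\end{definition}

The levels that occur are $0,\dots,n-1$ for some $n\ge0$, the
\emph{length} of $\A$. We write $\T_i\in\{\exists,\forall\}$ for the
type of level $i$.

\begin{definition}[Configuration]
A \emph{configuration} of $\A$ on $G_\lambda$ is a map
$\kappa\colon V\to Q$. Its set of \emph{successors} is
\[
  \Delta(\kappa)=\bigl\{\mu\colon V\to Q \bigm|
  \mu(v)\in\delta(\kappa(v),N_\kappa(v))\text{ for all }v\in V\bigr\}.
\]
It is \emph{permanent} if $\kappa(V)\subseteq Q_{\mathrm P}$, and
\emph{accepting} if $\kappa(V)\in\F$. A nonpermanent configuration is
\emph{existential} (\emph{universal}) if all its nonpermanent states
are.
\end{definition}

\begin{definition}[Run]
A \emph{run} of $\A$ on $G_\lambda$ is a directed acyclic graph of
configurations whose only source is $\kappa_0=\sigma\circ\lambda$. In
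it, an existential configuration points to exactly one of its
successors, a universal one points to all of its successors, and there
are no other edges. The run is \emph{accepting} if all its permanent
configurations are accepting. If such a run exists, $\A$ \emph{accepts}
$G_\lambda$.
\end{definition}

The graphs accepted by $\A$ form the language \emph{recognized} by $\A$,
and $\LADGA$ is the class of these languages.

\subsection{Characterization by Quantifiers}
Both translations start from the standard unfolding of alternation.

\begin{lemma}[Unfolding]\label{lem:unfolding}
An ADGA of length $n$ accepts $G_\lambda$ if and only if
\begin{equation}\label{eq:unfolding}
  \T_0\,\kappa_1\in\Delta(\kappa_0)\;\;\cdots\;\;
  \T_{n-1}\,\kappa_n\in\Delta(\kappa_{n-1})\colon\quad \kappa_n(V)\in\F .
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa_i$ is reached from $\kappa_0$ in $i$ steps, then its
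nonpermanent states have level $i$. Call it \emph{good} if it satisfies
the part of \eqref{eq:unfolding} after the first $i$ quantifiers. A
permanent configuration is its own only successor, so for every $i$ it
is good exactly if it is accepting. A nonpermanent one determines $i$
and has type $\T_i$. It is good exactly if some successor is good (if it
is existential) or all successors are good (if it is
universal).\footnote{Goodness is invariant under isomorphism, so it does
not matter whether isomorphic configurations are identified, as they are
in \cite{Rei14}.}

By induction from the sinks, all configurations of an accepting run are
therefore good, including $\kappa_0$. Conversely, let $\kappa_0$ be
good. Starting there, link each existential configuration encountered to
one good successor, and each universal one to all its successors. Only
good configurations appear, and there is no cycle because levels
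increase. This is an accepting run.
\end{proof}

\section{Monadic Second-Order Logic on Graphs}\label{sec:mso}
After recalling the logic, we show how to dispose of node quantifiers,
and then prove the theorem.

\subsection{Basic Definitions}

\begin{definition}[MSO-Logic]
The \emph{MSO-formulas} over $\langle\Sigma,\Gamma\rangle$ use node
variables $x,y,\dots$ and set variables $X,Y,\dots$ They are obtained
from the atoms
\[
  \lab_a(x),\qquad x=y,\qquad x\in X,\qquad x\edge y
  \qquad(a\in\Sigma,\ \gamma\in\Gamma)
\]
by Boolean connectives and by quantification over both kinds of
variables. Node variables range over $V$, set variables over $2^V$, and
$\lab_a(x)$ means $\lambda(x)=a$.
\end{definition}

A sentence \emph{defines} the language of the labeled graphs that
satisfy it, and $\LMSO$ is the class of these languages. Since $V$ is
nonempty, the usual rules effectively bring every sentence into
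\emph{prenex form} $\Qu_1z_1\cdots\Qu_kz_k\,\psi$, where $\psi$ is
quantifier-free and the $z_i$ are distinct variables. Node and set
variables may occur in any order. We write $\dQu$ for the dual of a
quantifier $\Qu$.

\subsection{Nomination and Selection}
One player nominates a set $A$, and the opponent selects from it with a
set $B$. A selection that misses all nominees is ignored. If there are
no nominees, the opponent has a free choice.

\begin{definition}[Selection]
For sets $A$ and $B$, let
\[
  A\sel B=
  \begin{cases}
    A\cap B & \text{if } A\cap B\neq\emptyset,\\
    A       & \text{if } A\cap B=\emptyset \text{ and } A\neq\emptyset,\\
    B       & \text{if } A=\emptyset.
  \end{cases}
\]
\end{definition}

\begin{lemma}[Selection Lemma]\label{lem:selection}
Let $P$ be any property of subsets of a nonempty set $V$. With $v$
ranging over $V$, and $A,B$ over all subsets of $V$,
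\[
  \exists v\;P(\{v\})\iff\exists A\,\forall B\;P(A\sel B),
  \qquad
  \forall v\;P(\{v\})\iff\forall A\,\exists B\;P(A\sel B).
\]
\end{lemma}

\begin{proof}
If $P(\{v\})$ holds, take $A=\{v\}$; then $A\sel B=\{v\}$ for every $B$.
Conversely, suppose that $P(A\sel B)$ holds for every $B$. Take
$v\in A$, or any $v\in V$ if $A$ is empty. Then $A\sel\{v\}=\{v\}$, so
$P(\{v\})$ holds. The second equivalence follows by applying the first
to $\neg P$.
\end{proof}

The set $A\sel B$ need not be a singleton. The point of the lemma is
that the behavior of $P$ on the other sets is irrelevant, so we may
define it in whatever way suits an automaton.

\subsection{Equivalence of MSO-Logic and ADGAs}

\begin{theorem}[$\LADGA=\LMSO$; Reiter \cite{Rei14}]\label{thm:main}
The graph languages recognized by ADGAs are exactly those defined by
MSO-sentences, and each kind of description can be computed from the
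other.
\end{theorem}

The two inclusions are Lemmas~\ref{lem:adga-to-mso}
and~\ref{lem:mso-to-adga}. The first transcribes \eqref{eq:unfolding}
into logic, and the second brings a given sentence into the shape
of~\eqref{eq:unfolding}.

\begin{lemma}[$\LADGA\subseteq\LMSO$]\label{lem:adga-to-mso}
From an ADGA $\A$ one can compute an MSO-sentence that defines the
language recognized by $\A$.
\end{lemma}

\begin{proof}
Encode a configuration $\kappa$ by the tuple
$\bar X=\langle X_q\rangle_{q\in Q}$ with $X_q=\kappa^{-1}(q)$. Let
$[b]\,\theta$ stand for $\theta$ if the condition $b$ is true, and for
$\neg\theta$ otherwise. Reading empty disjunctions as false, put
\begin{align*}
  \mathrm{state}_q(v,\bar X)&=\bigwedge_{p\in Q}[p=q]\,(v\in X_p),\\
  \mathrm{view}_S(v,\bar X)&=\bigwedge_{\gamma\in\Gamma,\;p\in Q}
     [p\in S_\gamma]\,\exists u\,(u\edge v\wedge u\in X_p),\\
  \mathrm{init}(\bar X)&=\forall v\bigvee_{a\in\Sigma}
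     \bigl(\lab_a(v)\wedge\mathrm{state}_{\sigma(a)}(v,\bar X)\bigr),\\
  \mathrm{step}(\bar X,\bar Y)&=\forall v\bigvee_{p,S,q:\;q\in\delta(p,S)}
     \bigl(v\in X_p\wedge\mathrm{view}_S(v,\bar X)
           \wedge\mathrm{state}_q(v,\bar Y)\bigr),\\
  \mathrm{acc}(\bar X)&=\bigvee_{F\in\F}\;\bigwedge_{q\in Q}
     [q\in F]\,\exists v\,(v\in X_q).
\end{align*}
Then $\mathrm{init}(\bar X)$ says that $\bar X$ encodes $\kappa_0$. If
$\bar X$ encodes $\kappa$, then $\mathrm{step}(\bar X,\bar Y)$ says that
$\bar Y$ encodes a member of $\Delta(\kappa)$, and
$\mathrm{acc}(\bar X)$ says that $\kappa(V)\in\F$. Take disjoint tuples
of variables $\bar X^0,\dots,\bar X^n$, and let
$\theta_n=\mathrm{acc}(\bar X^n)$ and, for $i<n$,
\[
  \theta_i=
  \begin{cases}
    \exists\bar X^{i+1}\bigl(\mathrm{step}(\bar X^i,\bar X^{i+1})
       \wedge\theta_{i+1}\bigr) & \text{if }\T_i=\exists,\\
    \forall\bar X^{i+1}\bigl(\mathrm{step}(\bar X^i,\bar X^{i+1})
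       \Rightarrow\theta_{i+1}\bigr) & \text{if }\T_i=\forall.
  \end{cases}
\]
The sentence $\exists\bar X^0(\mathrm{init}(\bar X^0)\wedge\theta_0)$
expresses \eqref{eq:unfolding}.
\end{proof}

\begin{lemma}[$\LADGA\supseteq\LMSO$]\label{lem:mso-to-adga}
From an MSO-sentence $\varphi$ one can compute an ADGA that recognizes
the language defined by $\varphi$.
\end{lemma}

\begin{proof}
Let $\varphi=\Qu_1z_1\cdots\Qu_kz_k\,\psi$ be in prenex form.

\medskip\noindent\emph{The sentence.}
For arbitrary sets $Z_1,\dots,Z_k\subseteq V$, let
$\psi[Z_1,\dots,Z_k]$ be the truth value of $\psi$ when its atoms are
read as in the middle column below. Here $i=j$ is allowed. (The right
column is for later use.)
\begin{center}
\begin{tabular}{lL{50mm}L{52mm}}
  \toprule
  Atom & Reading on sets of nodes & Reading on a set $F$ of states\\
  \midrule
  $\lab_a(z_i)$ & some node in $Z_i$ has label $a$
     & some word in $Z'_i$ starts with $a$\\ \addlinespace
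  $z_i=z_j$, \ $z_i\in z_j$ & $Z_i\cap Z_j\neq\emptyset$
     & $Z'_i\cap Z'_j\neq\emptyset$\\ \addlinespace
  $z_i\edge z_j$ & some $\gamma$-edge leads from $Z_i$ to $Z_j$
     & some $\langle w,S\rangle\in F$ has $w\in Z'_j$ and
       $S_\gamma\cap Z'_i\neq\emptyset$\\
  \bottomrule
\end{tabular}
\end{center}
This is the ordinary meaning of $\psi$ when each node variable is
represented by a singleton. Hence $G_\lambda\models\varphi$ if and only
if $\Qu_1Z_1\cdots\Qu_kZ_k\;\psi[Z_1,\dots,Z_k]$, where $Z_i$ ranges
over singletons if $z_i$ is a node variable, and over all sets
otherwise. One quantifier at a time, replace $\Qu_iZ_i$ by
$\Qu_iA_i\,\dQu_iB_i$, with $A_i,B_i\subseteq V$ unrestricted and
\begin{equation}\label{eq:Z}
  Z_i=
  \begin{cases}
    A_i\sel B_i & \text{if $z_i$ is a node variable},\\
    A_i & \text{if $z_i$ is a set variable}.
  \end{cases}
\end{equation}
This preserves truth. For a set variable that is trivial. For a node
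variable it is Lemma~\ref{lem:selection}, where $P$ is the statement to
the right of the quantifier, with the sets chosen to its left held
fixed. So $G_\lambda\models\varphi$ if and only if
\begin{equation}\label{eq:sentence}
  \Qu_1A_1\,\dQu_1B_1\cdots\Qu_kA_k\,\dQu_kB_k\colon\quad
  \psi[Z_1,\dots,Z_k].
\end{equation}

\medskip\noindent\emph{The automaton.}
Each node appends $2k$ bits to its label, one per round, and then
records its view. Formally, the states of level $j$ are the words in
$\Sigma\times\{0,1\}^j$, for $0\le j\le 2k$. The types of these levels
are $\Qu_1,\dQu_1,\dots,\Qu_k,\dQu_k,\exists$, in this order. With
$C=\Sigma\times\{0,1\}^{2k}$, let $Q_{\mathrm P}=C\times(2^C)^\Gamma$,
\[
  \sigma(a)=a,\qquad
  \delta(w,S)=
  \begin{cases}
    \{w0,\,w1\} & \text{if $w$ has level less than $2k$},\\
    \bigl\{\bigl\langle w,\langle S_\gamma\cap C\rangle_{\gamma\in\Gamma}
       \bigr\rangle\bigr\} & \text{if } w\in C.
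  \end{cases}
\]
Together with the self-loops on $Q_{\mathrm P}$, this satisfies
Definition~\ref{def:adga} for any choice of $\F$.

In each of the first $2k$ rounds, choosing a successor configuration
amounts to choosing the set of nodes that append a $1$. Name these sets
$A_1,B_1,\dots,A_k,B_k$, and let $c(v)\in C$ be the resulting word at
node $v$. The last round is deterministic and produces the set of states
\begin{equation}\label{eq:F}
  F=\bigl\{\langle c(v),N_c(v)\rangle\bigm| v\in V\bigr\}.
\end{equation}
By Lemma~\ref{lem:unfolding}, the automaton accepts $G_\lambda$ if and
only if
\begin{equation}\label{eq:automaton}
  \Qu_1A_1\,\dQu_1B_1\cdots\Qu_kA_k\,\dQu_kB_k\colon\quad F\in\F.
\end{equation}

\medskip\noindent\emph{The accepting sets.}
For any $F\subseteq Q_{\mathrm P}$, let $W\subseteq C$ be the set of
first components of its members. Let $A'_i$ and $B'_i$ consist of the
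words in $W$ whose bit number $2i-1$, respectively $2i$, is $1$. Obtain
$Z'_i$ from $A'_i$ and $B'_i$ by rule \eqref{eq:Z}. We put $F$ into $\F$
exactly if $\psi$ is true when its atoms are read as in the right column
of the table. This is a finite computation that involves no input graph.

Now let $F$ be given by \eqref{eq:F}. Then $c$ maps $V$ onto $W$, and
$A_i=c^{-1}(A'_i)$ and $B_i=c^{-1}(B'_i)$. Taking preimages under a
surjection preserves intersections, emptiness and nonemptiness, so it
commutes with $\sel$. Thus $Z_i=c^{-1}(Z'_i)$ for all $i$. It follows
that the two readings agree in every row of the table. For the first two
rows this is surjectivity again. In the last row, both say that there is
an edge $u\edge v$ with $c(u)\in Z'_i$ and $c(v)\in Z'_j$. Therefore
$F\in\F$ if and only if $\psi[Z_1,\dots,Z_k]$ holds, and
\eqref{eq:automaton} is equivalent to \eqref{eq:sentence}.
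\end{proof}

Theorem~\ref{thm:main} is thereby proved.

\section{Conclusion}
We close by comparing the proof with its predecessors and pointing out
one of its limits.

\subsection{Commented Summary}
Table~\ref{tab:comparison} lists what has become of each part of the
original argument. None of the dropped lemmas is used implicitly, since
we never combine or modify automata. The closure properties of $\LADGA$
can instead be read off from those of MSO-logic.

\begin{table}[ht]
\centering
\begin{tabular}{lL{60mm}L{44mm}}
  \toprule
  Task & In \cite{Rei14} & Here\\
  \midrule
  Acceptance & games and strategies & Lemma~\ref{lem:unfolding}\\
  \addlinespace
  Atoms & four automata over extended alphabets & evaluated in $\F$\\
  \addlinespace
  Negation & dual automaton, determinacy & evaluated in $\F$\\
  \addlinespace
  $\vee$ and $\wedge$ & three normal forms, union with conflict
    detection & evaluated in $\F$\\
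  \addlinespace
  Set quantifiers & projection construction & append bits\\
  \addlinespace
  Node quantifiers & singleton automaton, intersection, projection
    & append bits, Lemma~\ref{lem:selection}\\
  \bottomrule
\end{tabular}
\caption{The two translations from sentences to automata.}
\label{tab:comparison}
\end{table}

Part of this saving comes from starting in prenex form, and is also
available on the modal route. With singleton tests, however, each node
quantifier acquires a guard that contains a further set quantifier. One
must then restore prenex form or, in the language of games, schedule
challenges by both players and decide who broke the rules first. The
Selection Lemma removes this layer. It replaces a quantifier by two
quantifiers and leaves the Boolean structure of the sentence untouched.

The automaton of Lemma~\ref{lem:mso-to-adga} has length $2k+1$, never
blocks, and uses its neighbors' states only in a final deterministic
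round. Over fixed alphabets, its states and transitions depend only on
$\Qu_1,\dots,\Qu_k$. By Theorem~\ref{thm:main}, every ADGA is
effectively equivalent to one of this form, which is a restriction of
the kind asked for in \cite[Section~6.2]{Rei14}.

We have favored brevity over size: as written, the number of states is
doubly exponential in $k$. The last row of the table in the proof only
needs to know, for each $\gamma$ and $i$, which values of the $i$-th
pair of bits occur in $S_\gamma$. Recording just this leaves
$|\Sigma|\cdot4^k\cdot16^{k|\Gamma|}$ permanent states.

\subsection{An Open Question}
\begin{description}
\item[Unanimous Acceptance.] To evaluate $A\sel B$, one has to know
  whether $A$ and $A\cap B$ are empty. The global acceptance condition
  of an ADGA supplies this information directly, whereas the unanimous
  acceptance of \cite{MRST26} does not. Our argument therefore does not
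  reprove their characterization. \emph{Is there a variant of selection
  that avoids singleton tests in that model too?}
\end{description}

\end{document}
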